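\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[vlined,ruled,algo2e]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Parallel Complexity of Weakly Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many parallel rounds of value queries are needed to choose $k$ out of $n$ elements so as to approximately maximize a monotone function with submodularity ratio $\gamma$. For submodular functions, $O(\log n)$ rounds are enough. We show that for every fixed $\gamma<1$ the answer is $\tilde\Theta(\min\{\sqrt k,n^{1/3}\})$, provided $k$ is at most a small constant fraction of $n$. This many rounds suffice for the optimal ratio $1-\ee^{-\gamma}-\e$. They are necessary for any constant ratio, even if both the lower and the upper submodularity ratio tend to $1$. Under an arbitrary matroid constraint of rank $k$, we attain the guarantee of the recent sequential algorithm of Fu et al.\ in $\tilde O(\sqrt k)$ rounds. The same techniques show that $\tilde\Theta(\sqrt k)$ is the optimal number of streaming passes and of distributed rounds, where a constant number suffices for submodular functions.
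\end{abstract}

\section{Introduction}

Feature selection and experimental design both ask for a small set of observations that explains as much variance as possible. Their objectives are not submodular, but greedy selection works well for them. Das and Kempe~\cite{DK} explained this by introducing the \emph{submodularity ratio} $\gamma\in(0,1]$, which equals $1$ for submodular functions. They proved that $k$ greedy steps give a $(1-\ee^{-\gamma})$-approximation under a cardinality constraint. No algorithm making polynomially many queries does better~\cite{HFWK}.

Chen, Feldman and Karbasi~\cite{CFK} gave the first constant guarantee under a matroid constraint. Thiery and Ward~\cite{TW} then defined an \emph{upper submodularity ratio} $\beta\ge1$, bounded it for regression and Bayesian A-optimal design, and obtained a guarantee that tends to $1-1/\ee$ as $\gamma,\beta\to1$. Fu et al.~\cite{Fu} have since improved this guarantee and shown that $\gamma\to1$ suffices. The common message is that the approximation theory of submodular functions survives small deviations from submodularity.

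All of these algorithms take at least $k$ steps, each of which waits for the one before. For submodular functions this can be avoided. The ratio $1-1/\ee-\e$ is attainable in $O_\e(\log n)$ rounds of parallel queries~\cite{BRS1,EN}, and in polylogarithmically many under a matroid constraint~\cite{BRS2,CQ,ENV}. A constant number of streaming passes~\cite{FLNSZ} or MapReduce rounds~\cite{BENW} also suffices. It is natural to ask whether this part of the theory survives as well.

The obstacle is that parallel algorithms discard an element once its marginal value is small. For a weakly submodular function, that value can become large again. The fast algorithms proposed so far therefore assume more about the objective or about the order of the input~\cite{QS,KEDNG,EDFK}. For the general class, we know of no earlier constant-factor algorithm with $k^{1-\Omega(1)}$ rounds, and of no superlogarithmic lower bound for constant-factor approximation.

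\subsection{Our results}

We determine the number of rounds up to logarithmic factors; Table~\ref{tab} gives a summary. Our first result shows that fast parallel algorithms do not survive even a vanishing deviation from submodularity. Here $\OPT$ is the optimal value, and the remaining terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:lower}
For all $\e>0$ and $\alpha\ge1$ there is $c>0$ with the following property. Let $\lambda\in(0,1]$, $k\le cn$, and
\[
m=\Bigl\lfloor c\cdot\min\Bigl\{\sqrt{\lambda k/\ln n},\ (n/\ln n)^{1/3}\Bigr\}\Bigr\rfloor .
\]
Suppose a randomized algorithm uses fewer than $m$ rounds of at most $n^\alpha$ queries each, and returns a set $S$ with $|S|\le k$. Then $\E f(S)\le\e\cdot\OPT$ for some monotone $(\ee^{-\lambda},\ee^{\lambda})$-weakly submodular function $f$ on $n$ elements.
\end{theorem}

The bound remains polynomial in $k$ when $n=\poly(k)$ and $\gamma,\beta=1\pm k^{-0.99}$. It is matched by an algorithm that has the optimal approximation ratio and needs no bound on $\beta$.

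\begin{theorem}\label{thm:card}
For monotone $\gamma$-weakly submodular functions under a cardinality constraint, a randomized polynomial-time algorithm achieves expected ratio $1-\ee^{-\gamma}-\e$ in
$O\bigl(\min\{\sqrt k,n^{1/3}\}\,\e^{-2}\log(n/\e)\bigr)$ rounds.
\end{theorem}

For matroids, let $\zeta=\max\{\gamma,2-\beta\}$, or $\zeta=\gamma$ if no bound on $\beta$ is available. Fu et al.~\cite{Fu} give a sequential algorithm whose ratio is arbitrarily close to
\[
\rho(\gamma,\zeta)=1-\Bigl(\frac{\zeta}{2-\zeta}\Bigr)^{\frac{\gamma\zeta}{2(1-\zeta)}},\qquad \rho(\gamma,1)=1-\ee^{-\gamma}.
\]
We keep this ratio and use a number of rounds that is optimal, up to logarithmic factors, for fixed $\gamma<1<\beta$ and $k\le n^{2/3}$.

\begin{theorem}\label{thm:matroid}
For monotone $(\gamma,\beta)$-weakly submodular functions under any matroid constraint of rank $k$, a randomized polynomial-time algorithm achieves expected ratio $\rho(\gamma,\zeta)-\e$ in $O(\sqrt k\,\e^{-3}\log n)$ rounds.
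\end{theorem}

Through the spectral bounds of~\cite{DK,HFWK,TW}, both algorithms apply to regression and to Bayesian A-optimal design. Theorem~\ref{thm:lower} concerns the whole class of functions, accessed through an oracle, and says nothing about these two particular objectives.

Finally, Theorem~\ref{thm:stream} shows that $\tilde\Theta(\sqrt k)$ is also the right number of streaming passes and of distributed rounds.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Resource & Submodular & Weakly submodular\\
\midrule
Parallel rounds, cardinality & $O(\log n)$ & $\tilde\Theta(\min\{\sqrt k,n^{1/3}\})$\\
Parallel rounds, matroid with $k\le n^{2/3}$ & $\log^{O(1)}n$ & $\tilde\Theta(\sqrt k)$\\
Streaming passes & $O(1)$ & $\tilde\Theta(\sqrt k)$\\
Distributed rounds & $O(1)$ & $\tilde\Theta(\sqrt k)$\\
\bottomrule
\end{tabular}
\caption{The cost of a constant-factor approximation. The last column is proved here, for fixed $\gamma<1<\beta$. In the last two rows, $n$ is at least a large polynomial in $k$. The tilde hides powers of $\log n$.}
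\label{tab}
\end{table}

The lower bound rests on the observation that a smooth monotone concave function of the counts $|S\cap P_1|,\dots,|S\cap P_m|$ is weakly submodular from both sides. We use a smoothed minimum of these counts, with offsets that allow only one hidden class $P_j$ to be discovered per round.

The algorithms never discard an element. An online learner proposes a distribution over elements, and we follow it for as long as it is productive. One round of queries finds the point where it stops being so. If the marginal values at that point are moderate, the learner falls behind the optimal solution, which can happen only a limited number of times. If some are very large, we use them to make a large gain, which is also possible only a limited number of times. Balancing these two cases gives $\sqrt k$. Random smoothing lets us use many large marginals at once, and gives $n^{1/3}$.

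\subsection{Additional Related Work}

Balkanski and Singer~\cite{BS} introduced the adaptivity model for submodular maximization and proved a nearly logarithmic lower bound. Polynomial lower bounds for monotone submodular functions are known for ratios polynomially close to $1-1/\ee$~\cite{LLV}.

For weakly submodular functions, Elenberg et al.~\cite{EDFK} gave a one-pass algorithm for randomly ordered streams. Using a minimum of two counts with $\gamma=1/2$, they showed that one pass in a worst-case order does not suffice. Khanna et al.~\cite{KEDNG} analyzed distributed greedy under an additional subadditivity assumption. Qian and Singer~\cite{QS} observed that standard adaptive sampling fails under weak submodularity, and obtained logarithmically many rounds under the stronger assumption of differential submodularity. Under a matroid constraint, the standard greedy algorithm has no constant ratio for any $\gamma<1$~\cite{WF}.

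Our proofs use several known ideas. Hiding one direction per round behind staggered offsets is due to Nemirovski~\cite{Nem}, and hidden partitions give a similar bound for parallel submodular minimization~\cite{CCK}. Testing all prefixes of a random sequence at once appears in~\cite{KUW,BRS2}. Balancing multiplicative weights against steps that remove large coordinates follows Christiano et al.~\cite{CKMST}, and smoothing for parallel optimization follows~\cite{DBW}. The exchange process in Section~\ref{sec:matroid} and inequality~\eqref{eq:repair} are adapted from Fu et al.~\cite{Fu}, who build on~\cite{GKSS} and also combine their process with online learning in an online setting.

\section{Preliminaries and Key Definitions}\label{sec:prelim}

All functions $f:2^X\to\mathbb R_{\ge0}$ are monotone, with $f(\emptyset)=0$ and $|X|=n$. We write $f(e|A)=f(A+e)-f(A)$, which is $0$ if $e\in A$. For a vector $w\ge0$ we write $w(S)=\sum_{e\in S}w_e$ and $|w|=w(X)$. Also, $y_+=\max\{y,0\}$.

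Following~\cite{DK,TW}, $f$ is \emph{$(\gamma,\beta)$-weakly submodular} if for all $A\subseteq B\subseteq X$,
\begin{align}
\sum_{e\in B\setminus A}f(e|A)&\ge\gamma\,(f(B)-f(A)),\label{eq:gamma}\\
\sum_{e\in B\setminus A}f(e|B-e)&\le\beta\,(f(B)-f(A)).\label{eq:beta}
\end{align}
It is \emph{$\gamma$-weakly submodular} if it satisfies~\eqref{eq:gamma}. Applying the two inequalities with $|B\setminus A|=2$ shows that, for distinct $a,e\notin R$,
\begin{equation}\label{eq:pair}
f(a|R)+f(e|R)\ge\zeta\,(f(R+a+e)-f(R)).
\end{equation}

We denote an optimal base by $O$, so $|O|=k$ and $f(O)=\OPT$. We assume that the matroid has no loops, and use the following theorem of Brualdi.

\begin{proposition}[\cite{Bru}]\label{prop:exchange}
For any bases $A,B$ of a matroid there is a bijection $\pi_{A,B}:A\to B$ that fixes $A\cap B$ and makes $A-a+\pi_{A,B}(a)$ a base for every $a\in A$.
\end{proposition}

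Such a bijection can be computed by bipartite matching. In one \emph{round}, an algorithm submits a batch of sets and receives their values under $f$. Only queries to $f$ count towards rounds; the matroid may be consulted freely. Arithmetic on real numbers has unit cost.

\paragraph{Conventions for the algorithms.}
The parameters $\gamma$ and $\zeta$ are given. We take $1/\e\ge2$ to be an integer and prove guarantees with error $O(\e)$. Both ratios are at most $\gamma$, so we may assume $\zeta\ge\gamma\ge\e$.

One round finds the largest singleton value $\mu$. By~\eqref{eq:gamma}, $f(S)\le|S|\mu/\gamma$ for all $S$, and so $\mu\le\OPT\le k\mu/\gamma$. We run one copy of the algorithm in parallel for each guess $\mu(1+\e)^i$ in this range. A copy that exceeds the claimed number of rounds returns $\emptyset$, and a final round selects the best output. It suffices to analyze the copy with the largest guess not exceeding $\OPT$. Scaling this guess to $1$, we have
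\begin{equation}\label{eq:basic}
1\le\OPT\le1+\e,\qquad f(S)\le 2|S|/\e,\qquad \sum_{o\in O}f(o|R)\ge\gamma(1-f(R))\quad\text{for all }S,R.
\end{equation}

Expectations are estimated by averaging fresh samples. By Hoeffding's inequality, polynomially many samples keep all estimates within their stated tolerances, except with probability $\e$. We analyze the process in which any inaccurate sample is replaced by the exact distribution from which it was drawn. This changes the expected output by $O(\e)$, and lets us assume that all estimates are accurate.

We state our algorithms as sequential loops with polynomially many iterations. The queries in an iteration are determined by the current state and fresh random bits. Each iteration has a \emph{default} outcome, which is also determined by the state and these bits. The answers to the queries decide whether the default is taken. An iteration in which it is not taken is an \emph{interruption}.

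\begin{lemma}\label{lem:spec}
Such a loop can be executed in polynomial time using one round per interruption, plus one more round.
\end{lemma}
\begin{proof}
Draw the random bits for all remaining iterations, and compute the states that would result if every default were taken. Submit the queries of all these iterations together. The answers identify the first interruption and suffice to carry it out. Discard the bits of later iterations, which have not affected the outcome, and repeat.
\end{proof}

\section{A Lower Bound on the Number of Rounds}\label{sec:lower}

Here we prove Theorem~\ref{thm:lower}, with $14\e$ in place of $\e$. We may assume that $c\le\e\le1/2$ and $m\ge1$. Assign each element independently to a uniformly random \emph{block} $j\in[m]$, and independently \emph{plant} it with probability $k/n$. Let $P_j$ be the set of planted elements in block $j$. For a sufficiently large constant $C=C(\alpha)\ge4$, set
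\[
M=\frac{k}{2m},\quad \sigma=\frac{\e}{2m},\quad W=\frac{\ln(1+1/\sigma)}{\lambda},\quad
D=C\Bigl(k\sqrt{\frac{\ln n}{\e mn}}+\ln n\Bigr),\quad \Delta=2D+W.
\]
We have $m^2W=O_\e(c^2k)$ and $m^2D=O_{\e,\alpha}(c^{3/2}k)$. For small enough $c$, it follows that
\begin{equation}\label{eq:offset}
m\Delta\le\e M.
\end{equation}

The \emph{level} of class $j$ in a set $S$ is $\ell_j(S)=|S\cap P_j|+j\Delta$. Let $\psi(y)=\sigma(\ee^{\lambda y_+}-1)$ and $\Psi(y)=\int_0^y\psi$. For $r\in[m]$, define
\[
g_r(S)=\max_{z\in\mathbb R}\Bigl\{z-\sum_{j\le r}\Psi(z-\ell_j(S))\Bigr\},\qquad
h_r(S)=g_r(S)-g_r(\emptyset)+\sigma|S|,\qquad f_r=\min\{M,h_r\}.
\]
Our hard function is $f=f_m$. The function $f_r$ depends only on $P_1,\dots,P_r$.

The maximizer $z_r(S)$ is the unique solution of $\sum_{j\le r}\psi(z-\ell_j(S))=1$. It is nondecreasing in $S$, as is $g_r$. Since $\psi(W)=1$,
\begin{equation}\label{eq:window}
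\min_{j\le r}\ell_j(S)\le g_r(S)\le z_r(S)\le\min_{j\le r}\ell_j(S)+W.
\end{equation}

\begin{lemma}\label{lem:weak}
The function $f$ is monotone and $(\ee^{-\lambda},\ee^\lambda)$-weakly submodular.
\end{lemma}
\begin{proof}
We first treat $h=h_m$. For $e\in P_j$, let
\[
d_e(S)=\sigma+\psi(z_m(S)-\ell_j(S))=\sigma\exp\bigl(\lambda(z_m(S)-\ell_j(S))_+\bigr),
\]
and for unplanted $e$ let $d_e(S)=\sigma$. The expression maximized in $g_m$ is jointly concave in $z$ and the levels, and its derivative in $z$ vanishes at $z_m(S)$. Bounding it by its tangent plane there gives, for all $S$ and $T$,
\begin{equation}\label{eq:tangent}
h(T)-h(S)\le\sum_{e\in T\setminus S}d_e(S)-\sum_{e\in S\setminus T}d_e(S).
\end{equation}
Adding $e\in P_j\setminus S$ raises $\ell_j$ by $1$ and does not lower $z_m$. Hence $d_e(S+e)\ge\ee^{-\lambda}d_e(S)$ for every $e\notin S$. Together with~\eqref{eq:tangent}, this gives
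\[
\ee^{-\lambda}d_e(S)\le d_e(S+e)\le h(e|S)\le d_e(S)\le\ee^\lambda d_e(S+e).
\]
In particular, $h$ is monotone. For $A\subseteq B$, two more applications of~\eqref{eq:tangent} give
\[
\ee^{-\lambda}\sum_{e\in B\setminus A}h(e|B-e)\le\sum_{e\in B\setminus A}d_e(B)\le h(B)-h(A)\le\sum_{e\in B\setminus A}d_e(A)\le\ee^\lambda\sum_{e\in B\setminus A}h(e|A).
\]

It remains to check that truncating at $M$ preserves both inequalities. This is clear unless $h(A)<M<h(B)$. In that case $f(B)-f(A)=M-h(A)$, and
\[
\sum_{e\in B\setminus A}f(e|A)\ge\min\Bigl\{\sum_{e\in B\setminus A}h(e|A),\,M-h(A)\Bigr\}\ge\ee^{-\lambda}(M-h(A)).
\]
For $e\in B\setminus A$ we have $0\le h(e|B-e)\le h(B)-h(A)$. By convexity,
\[
f(e|B-e)=\bigl(h(e|B-e)-(h(B)-M)\bigr)_+\le h(e|B-e)\,\frac{M-h(A)}{h(B)-h(A)}.
\]
Summing over $e$ proves~\eqref{eq:beta}.
\end{proof}

The next lemma shows when the later classes are invisible, and that a good solution needs many elements of the last class.

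\begin{lemma}\label{lem:hide}
\begin{enumerate}
\item If $|S|\ge k/\e$, or if $\ell_j(S)\ge\ell_r(S)+W$ for all $j>r$, then $f(S)=f_r(S)$.
\item If $|S|\le k$, then $f(S)\le|S\cap P_m|+2\e M$.
\item With probability at least $1/2$, $\OPT=M$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|S|\ge k/\e$, then $\sigma|S|\ge M$ and both functions equal $M$. Under the other hypothesis of part 1, \eqref{eq:window} gives $z_r(S)\le\ell_j(S)$ for all $j>r$. These classes contribute nothing at $z_r(S)$, so $z_m(S)=z_r(S)$ and $g_m(S)=g_r(S)$. The same holds for the empty set, because $\Delta\ge W$.

For part 2, \eqref{eq:window} gives $g_m(S)\le|S\cap P_m|+m\Delta+W$ and $g_m(\emptyset)\ge\Delta\ge W$. Now use~\eqref{eq:offset} and $\sigma k=\e M$.

For part 3, each $|P_j|$ is binomial with mean $2M$, and $M\ge\Delta\ge8\ln n$. By the Chernoff bound, every $|P_j|$ is at least $M$, except with probability $m\ee^{-M/4}\le1/2$. Taking $\lceil M\rceil$ elements from each class uses at most $k$ elements. It raises every level, and hence $g_m$, by $\lceil M\rceil$.
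\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix the random bits of the algorithm. Consider an \emph{ideal run} in which round $r$ is answered using $f_r$. The queries of round $r$ in this run are determined by $P_1,\dots,P_{r-1}$. Conditioned on these sets, the classes of the remaining elements are independent. Each such element lies in each $P_j$ with $j\ge r$ with the same probability, which is at most $2k/(mn)$.

Let $Q$ be a query of round $r$ with $|Q|<k/\e$. The counts $|Q\cap P_j|$ for $j\ge r$ are binomial with a common mean of at most $2k^2/(\e mn)$. By Bernstein's inequality, each is within $D$ of this mean, except with probability $n^{-\alpha-4}$. If they all are, then $\ell_j(Q)\ge\ell_r(Q)+\Delta-2D=\ell_r(Q)+W$ for every $j>r$. By part 1 of Lemma~\ref{lem:hide} and a union bound, every answer in the ideal run agrees with $f$, except with probability $n^{-2}$. In that event the real and ideal runs coincide.

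The output $S$ of the ideal run is determined by $P_1,\dots,P_{m-1}$, so $\E|S\cap P_m|\le2k^2/(mn)\le4\e M$. By part 2, the real output has expected value at most $6\e M+n^{-2}M\le7\e M$. Averaging over the random bits and using part 3, some instance with $\OPT=M$ has expected output at most $14\e M$. Lemma~\ref{lem:weak} completes the proof.
\end{proof}

\section{A Matching Algorithm for Cardinality Constraints}\label{sec:card}

For $x\in\mathbb R_{\ge0}^X$, let $N_e$ be independent Poisson variables with means $x_e$, and let $R(x)=\{e:N_e>0\}$. Define $F(x)=\E f(R(x))$. Then $\partial_eF(x)=\E f(e|R(x))$, and so~\eqref{eq:basic} gives
\begin{equation}\label{eq:grad}
\sum_{o\in O}\partial_oF(x)\ge\gamma(1-F(x)).
\end{equation}

Let $L=2\ln(2n^2/\e^2)$. If $k<L/\e^2$, the standard greedy algorithm already proves Theorem~\ref{thm:card}, so assume $k\ge L/\e^2$. For $|x|\le(1-\e)k$, the Poisson tail bound gives $\Pr[|R(x)|>k]\le\ee^{-\e^2k/2}\le\ee^{-L/2}$. Sets of size greater than $k$ then contribute at most $(2n/\e)\ee^{-L/2}=\e/n$ to $F(x)$. In particular, $F(x)\le3$.

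The algorithm needs directions in which the gradient cannot fall quickly. The second part of the following lemma is the source of the exponent $1/3$.

\begin{lemma}\label{lem:stable}
Let $x,v\ge0$ and $e\in X$.
\begin{enumerate}
\item $\partial_eF(x+v)\ge\ee^{-|v|}\,\partial_eF(x)$.
\item If $x>0$ and $\sum_iv_i^2/x_i\le1/(L+1)$, then $\partial_eF(x+v)\ge\ee^{-1}(\partial_eF(x)-\e/n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $R(x+v)$ is distributed as the union of independent copies of $R(x)$ and $R(v)$. The latter is empty with probability $\ee^{-|v|}$, which proves part 1.

For part 2, the likelihood ratio of the Poisson counts under $x+v$, relative to $x$, is $\Lambda=\prod_i\ee^{-v_i}(1+v_i/x_i)^{N_i}$. For $y\ge0$ we have $(1+y)^{-L}\le1-Ly+L(L+1)y^2/2$. Taking expectations under $x$,
\[
\E\Lambda^{-L}=\exp\Bigl(\sum_i\bigl[Lv_i+x_i\bigl((1+v_i/x_i)^{-L}-1\bigr)\bigr]\Bigr)\le\ee^{L/2}.
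\]
By Markov's inequality, $\Pr[\Lambda<\ee^{-1}]\le\ee^{-L/2}$. Since $0\le f(e|R)\le2n/\e$,
\[
\partial_eF(x+v)=\E[\Lambda f(e|R(x))]\ge\ee^{-1}\bigl(\partial_eF(x)-(2n/\e)\ee^{-L/2}\bigr).\qedhere
\]
\end{proof}

Let $K=\min\{\sqrt k,n^{1/3}\}$ and $\theta=4K/k$. Algorithm~\ref{alg:card} maintains a point $x$ and the scores $s$ of a multiplicative weights learner. Its default outcome is an advance. For a jump, it uses the vector
\[
v=\begin{cases}\text{the unit vector of some }e\in H,&\text{if }k\le n^{2/3},\\[2pt]
\sqrt{\dfrac{\e k}{n(L+1)}}\cdot\dfrac{\hat g_H}{\|\hat g_H\|_2},&\text{otherwise,}\end{cases}
\]
where $\hat g_H$ agrees with $\hat g$ on $H$ and is zero elsewhere. In the second case $|v|\le\sqrt n\|v\|_2\le\sqrt{\e k}$. Thus every move has mass at most $\e k$, and $|x|\le(1-\e)k$ throughout.

\begin{algorithm2e}[t]
$x_e\gets\e k/n$ and $s_e\gets0$ for all $e\in X$\;
\While{$|x|<(1-2\e)k$}{
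Let $p$ be the distribution with $p_e\propto\exp(\e s_e/\theta)$\;
Compute estimates $\hat F$ of $F(x)$ and $\hat g_e$ of each $\partial_eF(x)$, within $\e/n$\;
$H\gets\{e:\hat g_e>\theta\}$\;
\lIf{$k\ip p{\hat g}\ge\gamma(1-\hat F)-5\e$}{$x\gets x+\e p$ \quad(\emph{advance})}
\lElseIf{$\hat g(H)\ge\e$}{$x\gets x+v$ \quad(\emph{jump})}
\lElse{$s\gets s+\bar g$, where $\bar g_e=\min\{\hat g_e,\theta\}$ \quad(\emph{update})}
}
Draw $R(x)$; \Return{$R(x)$ if it has at most $k$ elements, and $\emptyset$ otherwise}\;
\caption{\textsc{SmoothedAscent}$(f,k)$}\label{alg:card}
\end{algorithm2e}

\begin{lemma}\label{lem:jumps}
Each jump increases $F$ by at least $|v|/k$, and there are $O(K\sqrt L/\e)$ jumps.
\end{lemma}
\begin{proof}
For $y\in[0,1]$, we apply Lemma~\ref{lem:stable} to $yv$. Part 1 applies if $k\le n^{2/3}$. Otherwise part 2 applies, because every $x_i$ is at least $\e k/n$. Every $e\in H$ has $\hat g_e>4/n$, so
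\[
\partial_eF(x+yv)\ge\ee^{-1}(\hat g_e-2\e/n)\ge\hat g_e/4.
\]
Integrating over $y$, the gain is at least $\ip v{\hat g}/4\ge\theta|v|/4\ge|v|/k$.

If $k\le n^{2/3}$, then $\ip v{\hat g}\ge\theta=4/K$. Otherwise $\|\hat g_H\|_2^2\ge\theta\,\hat g(H)\ge\theta\e$, and hence
\[
\ip v{\hat g}\ge\sqrt{\frac{\e k}{n(L+1)}\cdot\theta\e}=\frac{2\e}{K\sqrt{L+1}}.
\]
The bound on the number of jumps follows because $F$ never decreases and is at most $3$.
\end{proof}

\begin{lemma}\label{lem:updates}
There are at most $4K\e^{-2}\ln n$ updates.
\end{lemma}
\begin{proof}
At an update, truncation removes less than $\e$ from $\hat g$ in total. By~\eqref{eq:grad}, $\bar g(O)\ge\gamma(1-\hat F)-3\e$. The test for advancing has failed, so $k\ip p{\bar g}\le1$ and $\bar g(O)\ge k\ip p{\bar g}+2\e$.

Let $Z=\sum_e\exp(\e s_e/\theta)$, which starts at $n$. Since $0\le\bar g_e\le\theta$, an update increases $\ln Z$ by at most $\e(1+\e)\ip p{\bar g}/\theta$. On the other hand, $\ln Z\ge\e s(O)/(k\theta)$. Summing over the first $T$ updates,
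\[
\sum\bar g(O)\le\frac{k\theta\ln n}{\e}+(1+\e)\sum k\ip p{\bar g}.
\]
Therefore $2\e T\le k\theta\ln n/\e+\e T$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
There are at most $k/\e$ advances. The bound on the number of rounds then follows from Lemmas~\ref{lem:spec}, \ref{lem:jumps} and~\ref{lem:updates}.

At an advance, $k\ip p{\nabla F(x)}\ge\gamma(1-F(x))-7\e$. By part 1 of Lemma~\ref{lem:stable}, the gain is at least $\e\ee^{-\e}\ip p{\nabla F(x)}$. With Lemma~\ref{lem:jumps}, this shows that every move from $x$ to $x+u$ satisfies
\[
1-F(x+u)\le\Bigl(1-\frac{\gamma|u|}k\Bigr)(1-F(x))+\frac{8\e|u|}k.
\]
The moves have total mass between $(1-3\e)k$ and $k$. The final point therefore has $F(x)\ge1-\ee^{-\gamma(1-3\e)}-8\e$. Rejecting sets of size greater than $k$ loses at most $\e/n$ more.
\end{proof}

\section{Matroid Constraints}\label{sec:matroid}

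Under a matroid constraint, an element with a large marginal value cannot simply be added, since it may displace another valuable element. We instead follow an exchange process in which every element of the current base is replaced at the same rate. Large marginals then interrupt us only when the process happens to use one.

For a set $A$ and $t\in[0,1]$, let $A(t)$ contain each element of $A$ independently with probability $t$. For a base $A$, define
\[
\Phi(t,A)=\E f(A(t)),\qquad w_e=\E f(e|A(t)).
\]
By~\eqref{eq:basic}, $w(O)\ge\gamma(1-\Phi(t,A))$. Set
\[
\kappa=\frac1\zeta-1,\qquad q(t)=\frac{1+\kappa t}{1+2\kappa t},\qquad\delta=\frac{\e^2}{2k^2},\qquad\theta=\frac1{\sqrt k}.
\]
A \emph{proposal} assigns to each $a\in A$ an element $r(a)$ such that $A-a+r(a)$ is a base. A \emph{step} with this proposal works as follows. With probability $k\delta q(t)/t$, choose $a\in A$ uniformly and replace it by $r(a)$. In either case, then increase $t$ by $\delta$.

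\begin{lemma}\label{lem:drift}
For $\e\le t\le1-\delta$, a step increases $\Phi$ in expectation by at least
\[
\delta\Bigl(\frac{1}{1+2\kappa t}\sum_{a\in A}w_{r(a)}-2\e\Bigr).
\]
\end{lemma}
\begin{proof}
For $a\in A$ and $e\notin A-a$, let $u(e,a)=\E f(e|R)$, where $R=(A-a)(t)$. Then
\[
\partial_t\Phi(t,A)=\sum_{a\in A}u(a,a),\qquad\Phi(t,A-a+e)-\Phi(t,A)=t\,(u(e,a)-u(a,a)).
\]
For $e\notin A$, inequality~\eqref{eq:pair} gives $f(e|R+a)\le(1+\kappa)f(e|R)+\kappa f(a|R)$. Conditioning on whether $a\in A(t)$, we obtain $w_e\le(1+\kappa t)u(e,a)+\kappa t\,u(a,a)$. This also holds for $e=a$, since $w_a=(1-t)u(a,a)$. Thus
\begin{equation}\label{eq:repair}
q(t)\,u(e,a)+(1-q(t))\,u(a,a)\ge\frac{w_e}{1+2\kappa t}.
\end{equation}

The possible exchange changes $\Phi$ in expectation by $\delta q(t)\sum_a(u(r(a),a)-u(a,a))$. Every subset of a base has value at most $2$, so $0\le\partial_t\Phi\le2k$ and $|\partial_t^2\Phi|\le4k^2$ for every base. An exchange takes place with probability at most $k\delta/\e$. Increasing $t$ therefore gains, in expectation, at least
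\[
\delta\sum_au(a,a)-\frac{2k^2\delta^2}{\e}-2k^2\delta^2\ge\delta\sum_au(a,a)-2\e\delta.
\]
Adding the two contributions and applying~\eqref{eq:repair} proves the lemma.
\end{proof}

Most proposals will come from the perturbed leader algorithm~\cite{KV}. Let $\eta=\e/4$. For a score vector $s$, let $\cD(s)$ be the distribution of the base of maximum weight under the weights $s_e+\theta Z_e/\eta$, where the $Z_e$ are independent exponential variables of mean $1$. We need the following form of its regret bound, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:ftpl}
Let $\bar w^1,\dots,\bar w^T\in[0,\theta]^X$ and $s^i=\sum_{j<i}\bar w^j$. Then
\[
\sum_{i=1}^T\bar w^i(O)\le\ee^\eta\sum_{i=1}^T\E_{B\sim\cD(s^i)}\bar w^i(B)+\frac{k\theta(1+\ln n)}\eta.
\]
\end{lemma}

The full procedure is Algorithm~\ref{alg:matroid}. It takes $N$ large enough that $V$ is within $\e$ of $\E_{B\sim\cD(s)}\bar w(B)$. The default outcome is a step with the proposal $\pi_{A,B}$. The interruptions are the updates and the steps that actually replace a heavy element.

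\begin{algorithm2e}[t]
$A\gets$ any base; $t\gets\e$; $s\gets0$\;
\While{$t<1$}{
Compute estimates $\hat\Phi$ of $\Phi(t,A)$ within $\e$, and $\hat w_e$ of each $w_e$ within $\e/k$\;
For each $a\in A$, let $b(a)$ maximize $\hat w_e$ over all $e$ such that $A-a+e$ is a base\;
Call $a$ \emph{heavy} if $\hat w_{b(a)}>\theta$\;
$\bar w_e\gets\min\{\hat w_e,\theta\}$ for all $e$; \quad $Y\gets\sum_{a\in A}(\hat w_{b(a)}-\theta)_+$\;
Draw $B_1,\dots,B_N$ from $\cD(s)$; \quad $V\gets\frac1N\sum_i\bar w(B_i)$\;
\eIf{$V+Y<\gamma(1-\hat\Phi)-4\e$}{$s\gets s+\bar w$ \quad(\emph{update})\;}{
Choose $B$ uniformly from $B_1,\dots,B_N$\;
Take a step with $r(a)=b(a)$ for heavy $a$, and $r(a)=\pi_{A,B}(a)$ otherwise\;}
}
\Return{$A$}\;
\caption{\textsc{SpeculativeExchange}$(\cM,f)$}\label{alg:matroid}
\end{algorithm2e}

\begin{lemma}\label{lem:interrupt}
There are at most $8\sqrt k\,\e^{-2}(1+\ln n)$ updates. The expected number of steps that replace a heavy element is at most $16\sqrt k\,\e^{-2}$.
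\end{lemma}
\begin{proof}
For each $a$, the element $\pi_{A,O}(a)$ is a candidate for $b(a)$. Hence
\[
\bar w(O)+Y\ge\hat w(O)\ge\gamma(1-\hat\Phi)-2\e.
\]
At an update, it follows that $\bar w(O)>V+2\e$, and also $V<1-4\e$. The learner's mean $\E_{B\sim\cD(s)}\bar w(B)$ is then at most $1$ and at most $\bar w(O)-\e$. Since $\ee^\eta-1\le\e/2$, Lemma~\ref{lem:ftpl} applied to the first $T$ updates gives $\e T\le\e T/2+4\sqrt k(1+\ln n)/\e$. This proves the first claim.

Let $h_i$ be the number of heavy elements at the $i$th step. Each has $w_{r(a)}\ge\theta-\e/k\ge\theta/2$, and $1+2\kappa\le2/\e$. By Lemma~\ref{lem:drift}, the step gains at least $\delta(h_i\theta\e/4-2\e)$ in expectation. There are at most $1/\delta$ steps and $0\le\Phi\le2$, so $\E\sum_i\delta h_i\le16/(\theta\e)$. The $i$th step replaces a heavy element with probability at most $\delta h_i/\e$, which gives the second claim.
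\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
By Lemma~\ref{lem:interrupt} and Markov's inequality, there are $O(\sqrt k\,\e^{-3}\log n)$ interruptions, except with probability $\e$. Lemma~\ref{lem:spec} turns this into a bound on rounds. Stopping the remaining runs loses $O(\e)$ in expectation.

Now consider a step. Whether or not $a$ is heavy, we have
\[
\hat w_{r(a)}\ge\bar w_{\pi_{A,B}(a)}+(\hat w_{b(a)}-\theta)_+.
\]
Sum over $a$ and average over the choice of $B$. Since this iteration is not an update,
\[
\E\sum_{a\in A}w_{r(a)}\ge V+Y-\e\ge\gamma(1-\Phi(t,A))-6\e.
\]
Let $\Phi_t$ be the value of $\Phi$ on reaching time $t$. Lemma~\ref{lem:drift} gives
\[
\E[1-\Phi_{t+\delta}]\le\Bigl(1-\frac{\gamma\delta}{1+2\kappa t}\Bigr)\E[1-\Phi_t]+8\e\delta.
\]
The function $1/(1+2\kappa t)$ is nonincreasing, and $\Phi(1,A)=f(A)$. Iterating from $t=\e$, we conclude that
\[
\E f(A)\ge1-\exp\Bigl(-\gamma\int_\e^1\frac{dt}{1+2\kappa t}\Bigr)-8\e\ge\rho(\gamma,\zeta)-9\e.\qedhere
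\]
\end{proof}

\section{Streaming and Distributed Algorithms}\label{sec:stream}

In both models, memory is measured in elements, and only sets of elements currently held may be queried. A \emph{streaming} algorithm makes passes over $X$ in a fixed worst-case order. It can acquire an element only when that element is read, and it must hold its output at the end. A \emph{distributed} algorithm uses at most $n^\alpha$ machines. In each round, every machine receives a set of elements, chosen using the results of earlier rounds, and may query any of its subsets. Our lower bound places no limit on computation or on other stored or communicated information.

\begin{theorem}\label{thm:stream}
\begin{enumerate}
\item Under any matroid constraint, expected ratio $\rho(\gamma,\zeta)-\e$ is attainable in $O(\sqrt k\,\e^{-3}\log n)$ passes with memory $\poly(k,\log n,1/\e)$. It is also attainable in this many distributed rounds, with memory $\sqrt n\cdot\poly(k,\log n,1/\e)$ per machine.
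\item Let $\e,\alpha,\lambda$ be as in Theorem~\ref{thm:lower}, let $c=c(\e,\alpha)>0$ be small enough, and let $n\ge k^2$. Under a cardinality constraint, no algorithm with memory $n/k$ has expected ratio greater than $\e$ on all $(\ee^{-\lambda},\ee^\lambda)$-weakly submodular functions using fewer than $\lfloor c\sqrt{\lambda k/\ln n}\rfloor$ passes or distributed rounds.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part 1]
We implement each round of Algorithm~\ref{alg:matroid} with two passes. The number of iterations and the number of samples per iteration are $\poly(k,\log n,1/\e)$. We store the sampled sets that define $\hat w$ at every past update, so that $s_e$ can be recomputed whenever $e$ is read.

The first pass draws all the bases needed for the speculative run in Lemma~\ref{lem:spec}. Each is a maximum-weight base under fresh noise. It can be maintained by inserting each new element and deleting the lightest element of any circuit that forms. The speculative states and their sampled sets then consist of stored elements. The second pass computes $b(a)$ for every element of every such state. All other quantities involve only stored elements.

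For the distributed version, split $X$ among $\lceil\sqrt n\rceil$ machines and broadcast the stored elements. Each machine performs a pass on its own part, and a coordinator merges the results. This is valid because a maximum-weight base can be found within the union of the local maximum-weight bases.
\end{proof}

\begin{proof}[Proof of part 2]
We use the instance of Section~\ref{sec:lower}, where now $m=\lfloor c\sqrt{\lambda k/\ln n}\rfloor$. Reveal the blocks to the algorithm and fix its random bits. Given the blocks, the sets $P_j$ are independent. A set $T$ of at most $n/k$ elements, chosen independently of $P_r$, has $|T\cap P_r|\le D$ except with probability $n^{-\alpha-4}$. If it does, then $f=f_r$ on all subsets of $T$, by part 1 of Lemma~\ref{lem:hide}.

For a distributed algorithm, consider the ideal run that answers round $r$ using $f_r$. The sets given to the machines in round $r$ are independent of $P_r$, and the output is independent of $P_m$. By a union bound, except with probability $n^{-2}$, the ideal run agrees with the real one and its output contains at most $D$ elements of $P_m$.

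For a streaming algorithm, present the blocks in the order $m,m-1,\dots,1$, with each block sorted by element name. We may assume that it makes exactly $m-1$ passes. Let $\tau_0$ be the start of the run, and let $\tau_r$ be the moment just before block $r$ is read in pass $r$. Thus $\tau_m$ is the end of the run. The ideal run answers queries between $\tau_{r-1}$ and $\tau_r$ using $f_r$. Its memory at time $\tau_{r-1}$ is independent of $P_r$, and so contains at most $D$ elements of $P_r$ with high probability. No element of block $r$ is read between $\tau_{r-1}$ and $\tau_r$, so this remains true throughout that interval. Again, except with probability $n^{-2}$, the two runs agree and the output contains at most $D$ elements of $P_m$.

In both models, \eqref{eq:offset} and part 2 of Lemma~\ref{lem:hide} bound the expected output by $D+2\e M+n^{-2}M\le4\e M$. We finish by applying part 3 of that lemma and rescaling $\e$.
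\end{proof}

\section{Conclusion}

Approximation guarantees vary continuously as a function moves away from submodularity, but the number of rounds needed to attain them does not. For any fixed $\gamma<1$, it rises from logarithmic to $\tilde\Theta(\min\{\sqrt k,n^{1/3}\})$, and bounding the upper submodularity ratio does not prevent this. We leave three questions open.
\begin{itemize}
\item When $\gamma\to1$, our lower bound scales as $\sqrt{(1-\gamma)k}$. Is there an algorithm with the same dependence on $1-\gamma$?
\item Do $\tilde O(n^{1/3})$ rounds suffice for general matroids of rank greater than $n^{2/3}$?
\item Can these round bounds be attained with a nearly linear total number of queries?
\end{itemize}

\appendix
\section{Regret of the perturbed leader on a matroid}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ftpl}]
Let $y_e(s)=\Pr_{B\sim\cD(s)}[e\in B]$, and let $G(s)$ be the expected perturbed weight of a base drawn from $\cD(s)$. Fix $\bar w\in[0,\theta]^X$. For any outcome of the noise, the best base for $s+\bar w$ is also a candidate for $s$. Hence
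\[
G(s+\bar w)-G(s)\le\ip{\bar w}{y(s+\bar w)}.
\]

Ties have probability zero. An element $e$ belongs to the maximum-weight base exactly when it is not spanned by the heavier elements. Raising the other scores can therefore only lower $y_e$. Moreover, once the other weights are fixed, this event has the form $Z_e>z$ for some threshold $z\ge-\infty$. Raising $s_e$ by at most $\theta$ lowers $z$ by at most $\eta$, which multiplies the probability by at most $\ee^\eta$. Thus $y_e(s+\bar w)\le\ee^\eta y_e(s)$.

Summing over the sequence gives $G(s^{T+1})-G(0)\le\ee^\eta\sum_i\ip{\bar w^i}{y(s^i)}$. Finally, $G(s^{T+1})\ge s^{T+1}(O)$ because the noise is nonnegative, and
\[
G(0)\le\frac{k\theta}{\eta}\,\E\max_eZ_e\le\frac{k\theta(1+\ln n)}\eta.\qedhere
\]
\end{proof}

\end{document}
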